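\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\defn}{\coloneqq}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Gfun}{\mathsf{G}}
\newcommand{\Dgrow}{\mathsf{D}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tsw}{t_{\mathrm{sw}}}
\newcommand{\tend}{t_{\mathrm{end}}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\graybox}[1]{\begin{center}\colorbox{black!7}{\parbox{0.96\textwidth}{#1}}\end{center}}

\begin{document}

\begin{center}
{\Large\bfseries Denoising growth as a query budget:\\[2pt]
Sublinear sampling of arbitrary distributions\\[2pt]
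by uniform discrete diffusion\par}
\vspace*{0.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A discrete diffusion model generates a sequence of $d$ symbols by
repeated passes through a network, and one pass may update many
symbols. For a general target, however, known guarantees require a
number of passes at least linear in $d$, which is no better than
autoregressive generation. We show that this barrier is not intrinsic
to uniform diffusion. Every distribution on $[q]^d$ can be sampled to
total variation error $\varepsilon$ with
$O(q^{5/2} d^{6/7} \varepsilon^{-1} \log^2(qd/\varepsilon))$ score
evaluations, given scores of inverse-polynomial accuracy. The sampler
alternates large updates based on a frozen denoiser with short jump
processes that repair them. The number of repair jumps is controlled
by square roots of the increments of a monotone denoising loss, and
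the remaining error by the increments of a second monotone curve. Both
families of increments telescope. Masked diffusion needs
$\Omega(d/\log d)$ passes even with exact conditional marginals, so for
binary sequences uniform diffusion is polynomially faster in the worst
case over all targets.
\end{abstract}

\section{Introduction}

Discrete diffusion models generate text and other symbolic data by
reversing a process that corrupts each symbol
independently~\cite{Aus21,Cam22,Lou24}. Two corruptions are standard.
\emph{Masked} diffusion replaces a symbol by a visible blank, whereas
\emph{uniform} diffusion replaces it by a random symbol, so that the
location of the damage is hidden. In both cases, one pass through the
trained network returns a prediction for every position, and the number
of passes determines the cost of generation.

An autoregressive model produces $d$ symbols in $d$ passes. Diffusion
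samplers are known to do better when the target has weak
dependence~\cite{LiCai25,CCL25,DHW26a,DHW26b}, and for certain random
targets~\cite{CW26}. For general targets, the available bounds are at
least linear in $d$. Linear growth is necessary for the standard
$\tau$-leaping sampler, and Dmitriev, Huang and Wei~\cite{DHW26b} ask
whether it is intrinsic to the uniform forward process. They show that
it is not when the dual total correlation is small. That quantity can
be of order $d$, which leaves the worst case open:
\begin{quote}
\textbf{Q1:} Can uniform diffusion sample \emph{every} distribution
over a fixed alphabet in $d^{1-c}$ passes, for some constant $c>0$?
\end{quote}
A second question concerns the design of the model itself:
\begin{quote}
\textbf{Q2:} Does the choice between masked and uniform corruption
change the worst-case number of passes by a polynomial factor?
\end{quote}
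We show that the answer to both questions is yes.

\subsection{Our contributions}

Our starting point is Wainwright's analysis of Gaussian
diffusion~\cite{Wai26a}. There the error caused by freezing the
denoiser over a stretch of the path is bounded by an increment of a
monotone denoising curve. The increments are those of a martingale, and
they add along the path. On $[q]^d$ their total can be of order $d$, so
that paying for them in \emph{accuracy} leads to a linear number of
steps. We pay for them in \emph{queries}, and the price turns out to
involve only their square roots.

The construction has three parts. First, we design a frozen update
whose output is exactly the desired law followed by a small amount of
independent resampling. Second, we undo this resampling with a jump
process that carries little more than the net probability flux. It uses
one query per jump, and denoising increments bound the number of jumps.
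Third, an exact repair would need the scores of the resampled law,
which the network does not supply. We substitute the available scores,
and show that the resulting error is controlled by the derivative of a
second monotone curve. On a randomly shifted grid, this error also
telescopes.

Theorem~\ref{ThmBlock} gives the resulting guarantee for one block of
the path. Summing over blocks yields Theorem~\ref{ThmMain}, a bound of
order $d^{6/7}\log^2 d$ for fixed alphabet and accuracy, which answers
\textbf{Q1}. Together with the lower bound for masked diffusion in
Proposition~\ref{PropMasked}, it answers \textbf{Q2}. We do not
determine the optimal exponent; see Section~\ref{SecOpen}.

\subsection{Related work}

For uniform diffusion, Chen and Ying~\cite{CY24} simulate the reverse
chain by uniformization with a nearly linear number of queries, and
Huang et al.~\cite{Hua25} give a truncated version of this method.
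Dmitriev, Huang and Wei analyze $\tau$-leaping~\cite{DHW26a}, and later
obtain complexity governed by the dual total
correlation~\cite{DHW26b}. The closest result to ours is due to Chen and
Wang~\cite{CW26}. In a study of separations among diffusion language
models, they sample \emph{random empirical measures} with
$\widetilde O(\sqrt d)$ approximate uniform-diffusion scores, and prove
a matching lower bound. Their algorithm locates the critical window of
that particular family. To our knowledge, Theorem~\ref{ThmMain} is the
first sublinear bound for uniform diffusion that holds for all targets.

For masked diffusion, information-theoretic guarantees appear in the
papers~\cite{LiCai25,CCL25,Wai26b}. Anari et al.~\cite{Ana25} sample any
distribution in $\widetilde O(\sqrt d)$ \emph{rounds} of parallel
queries, but their total number of queries is at least linear. We count
every query.

Several of our tools are borrowed. Conditioning on a noisier copy of
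the state is the device behind the proximal sampler~\cite{LST21}. Jump
processes that carry the net flux, with an optional reversible part,
appear in discrete probability flows~\cite{Zha23} and discrete flow
models~\cite{Cam24}. Our terminal stage is truncated
uniformization~\cite{CY24,Hua25}. The lower bound in
Proposition~\ref{PropMasked} combines the hidden-rate argument of Xun
and Price~\cite{XP26} (see also~\cite{CW26}) with random affine codes,
which Anari, Gao and Rubinstein~\cite{AGR24} used against
conditional-marginal oracles. We include it to make the comparison
self-contained. The new ingredients are the exact frozen update and the
two telescoping bounds for its repair.

\section{General guarantee via denoising growth}
\label{SecGeneral}

Let $Z\sim\mu$ be an arbitrary random element of $[q]^d$, with
$q\geq2$. The forward process starts at $X_0=Z$, and its coordinates
evolve independently under the semigroup
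\begin{align*}
K_t(a,a')\defn e^{-t}\,\mathbb{I}\{a=a'\}+\frac{1-e^{-t}}{q}.
\end{align*}
The same formula defines $K_{-t}=K_t^{-1}$. We write $P_t$ for the law
of $X_t$, and treat probability vectors as rows. The notation
$y\sim y'$ means that two sequences differ in exactly one coordinate.
In that case, $i$ always denotes this coordinate, and $a=y_i$,
$a'=y'_i$. The symbol $\lesssim$ hides universal constants.

Let $\pi_{t,i}(x)$ be the law of $Z_i$ given $X_{t,-i}=x_{-i}$. We call
it the \emph{leave-one-out denoiser}. The vector
$\gamma_{t,i}(x)\defn\pi_{t,i}(x)K_t$ is the law of $X_{t,i}$ given the
other coordinates, and it determines the \emph{score}
\begin{align*}
s_t(y,y')\defn\frac{P_t(y')}{P_t(y)}
=\frac{\gamma_{t,i}(y)(a')}{\gamma_{t,i}(y)(a)}
\qquad\mbox{for $y\sim y'$.}
\end{align*}
A \emph{query} $(t,x)$, or one pass through the network, returns
probability vectors $\widehat\pi_{t,i}(x)$ for all $i\in[d]$. These
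define $\widehat\gamma_{t,i}$ and $\widehat s_t$ by the same formulas.
We call the oracle \emph{$\delta$-accurate} on a set of times if, at
each of them,
\begin{align}
\label{EqnAccuracy}
\E[\err_t(X_t)]\leq\delta,\qquad\mbox{where}\quad
\err_t(x)\defn\sum_{i=1}^d
\|\widehat\gamma_{t,i}(x)-\gamma_{t,i}(x)\|_1 .
\end{align}
This is the usual score oracle in a convenient normalization. Score
estimates with score-entropy loss $\mathcal L$ can be converted into
such an oracle with $\delta\lesssim\mathcal L+\sqrt{dq\mathcal L}$; see
Appendix~\ref{AppElementary}.

\subsection{The denoising growth function}

Fix a reference time $\theta>0$. In place of the mean-squared error used
in the Gaussian case~\cite{Wai26a}, we consider the curve
\begin{align}
\label{EqnGrowth}
\Gfun(t)\defn-\sum_{i=1}^d\sum_{a=1}^q
\E\log\big[\big(\pi_{t,i}(X_t)K_\theta\big)(a)\big],
\qquad\mbox{and}\qquad \Dgrow(s,t)\defn\Gfun(s)-\Gfun(t).
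\end{align}
For $s<t$, the chain $Z_i\to X_{s,-i}\to X_{t,-i}$ is Markov, so that
\begin{align}
\label{EqnMartingale}
\E[\pi_{s,i}(X_s)\mid X_{t,-i}]=\pi_{t,i}(X_t).
\end{align}
By Jensen's inequality, the \emph{denoising growth} $\Dgrow(s,t)$ is
non-negative. It is additive over adjacent intervals, and since
$\Gfun\geq0$, its total is bounded as
\begin{align}
\label{EqnTotalGrowth}
\Dgrow(s,t)\leq dq\log\frac{q}{1-e^{-\theta}}.
\end{align}
This function enters only the analysis. The sampler does not need to
know it.

\subsection{The freeze-and-repair scheme}

One block of the sampler moves from time $t+H$ to time $t$. Its
parameters are a scale $\ell\leq\min\{t,1\}$, a stepsize $\tau$ such that
$n\defn H/\tau$ is an integer, and an idle rate $\kappa\in(0,1]$. We set
$\Lambda\defn3q/\ell$ and $\sigma\defn3\tau/H$, and assume that
\begin{align}
\label{EqnConditions}
\tau\leq H/4,\qquad H\leq\min\{\kappa,\ell/100\},\qquad
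250\,d\Lambda^3\tau^2\leq H.
\end{align}

\paragraph{Anchors:} The block conditions on an \emph{anchor}
$U=u$ at time $t_0\defn t+2H$. For a \emph{gap} $h\in[H/2,3H]$, let
$\rho_h$ be the law of $X_{t_0-h}$ given $X_{t_0}=u$. For coordinate
$i$, write $k_h(a)\defn K_h(a,u_i)$ and
$\widehat\pi\defn\widehat\pi_{t_0,i}(u)$, and define
\begin{align}
\label{EqnAb}
A_{h',h}(a',a)\defn\frac{K_{h'-h}(a',a)\,k_h(a)}{k_{h'}(a')}
\quad\mbox{for $h'\geq h$,}\qquad
b_h(a)\defn\frac{(\widehat\pi K_{t_0-h})(a)\,k_h(a)}
{(\widehat\pi K_{t_0})(u_i)}.
\end{align}
The matrix $A_{h',h}$ is the forward transition conditioned on the
anchor. The vector $b_h$ estimates the $i$th marginal of $\rho_h$, and
one query at the anchor determines it for all $i$ and $h$. We suppress
the index $i$ when it is clear. Applying such a matrix to a law on
$[q]^d$ means applying the $i$th matrix to the $i$th coordinate,
independently for each $i$.

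\paragraph{The frozen update:} Let $\Pi$ be the stochastic matrix that
fixes $u_i$ and sends every other symbol to a uniform element of
$[q]\setminus\{u_i\}$. Define two semigroups, indexed by $v\geq0$, and a
matrix $M_h$ by
\begin{align}
\label{EqnNRM}
N^h_v\defn e^{-v}I+(1-e^{-v})\one b_h,\qquad
R_v\defn e^{-v}I+(1-e^{-v})\Pi,\qquad
M_h\defn A_{h+\tau,h}^{-1}N^{h+\tau}_\sigma R_\tau,
\end{align}
where $\one$ is the all-ones column. Although it contains an inverse,
$M_h$ is stochastic (Lemma~\ref{LemStochastic}).

\paragraph{The repair:} A query at $(t_0-h,y)$ gives the estimate
$\widehat r\defn\widehat s_{t_0-h}(y,y')\,k_h(a')/k_h(a)$ of the ratio
$\rho_h(y')/\rho_h(y)$, simultaneously for all $y'\sim y$. With
$\psi(x)\defn(x-1)_++\kappa\min\{x,1\}$, define the jump rates
\begin{align}
\label{EqnRates}
Q^{\mathrm I}_h(y,y')\defn\frac{\widehat r}{q-1}\,
\mathbb{I}\{a\neq u_i,\ a'\neq u_i\},\qquad
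Q^{\mathrm{II}}_h(y,y')\defn b_h(a')\,
\psi\Big(\widehat r\,\frac{b_h(a)}{b_h(a')}\Big).
\end{align}

\graybox{\textbf{Freeze-and-repair block:} Given an input at time $t+H$:
\begin{enumerate}
\item[(1)] Draw $\xi\sim\mathrm{Unif}[0,1]$, and set
$h_j\defn H+(j-1+\xi)\tau$ for $j=0,\ldots,n+1$.
\item[(2)] Apply $K_{(1-\xi)\tau}$ to the input to obtain the state $Y$.
Apply $K_{h_0}$ to a copy of $Y$ to obtain the anchor $U$, and query
$(t_0,U)$.
\item[(3)] For $j=1,\ldots,n+1$: apply $M_{h_{j-1}}$ to $Y$; run the
jump process $Q^{\mathrm I}_{h_j}$ for time $\tau$; then run the jump
process $Q^{\mathrm{II}}_{h_j}$ for time $\sigma$.
\item[(4)] Apply $K_{\xi\tau}$ to $Y$, and output the result.
\end{enumerate}}

The rates~\eqref{EqnRates} are constant between jumps, so that both
processes can be simulated exactly with exponential clocks. The block
therefore uses at most $n+2$ queries, plus one for each jump.

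\subsection{Main guarantee}

We compare the block with an \emph{ideal block}, which differs from it
only in the jump rates used in step (3). A \emph{trajectory} records
all variables and jumps generated in the block.

\graybox{\begin{theorem}
\label{ThmBlock}
Suppose that the conditions~\eqref{EqnConditions} hold, that
$\theta\leq t-H$, and that the oracle is $\delta$-accurate on
$[t-H,t+2H]$. There is an ideal block that maps the law $P_{t+H}$ exactly
to $P_t$. For an input with law $P_{t+H}$, the trajectory laws
$\Prob_{\mathrm{id}}$ of the ideal block and $\Prob_{\mathrm{alg}}$ of
the actual block satisfy
\begin{subequations}
\begin{align}
\label{EqnBlockKL}
\KL(\Prob_{\mathrm{id}}\,\|\,\Prob_{\mathrm{alg}})
&\lesssim\frac{\Lambda^3\log\Lambda}{\kappa}
\Big\{\frac{\Lambda^2d\,\tau^2}{H}+\sqrt{d\delta}\Big\},\\
\label{EqnBlockJumps}
\E_{\mathrm{id}}[\mbox{number of jumps}]
&\lesssim H\sqrt{dq\,\Dgrow(t-H,t+2H)}+\kappa Hd+\Lambda\delta.
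\end{align}
\end{subequations}
\end{theorem}}

\noindent We prove this result in Section~\ref{SecProofBlock}.

\paragraph{Origin of the exponent:} Consider a fixed alphabet, exact
scores, and a unit interval of times bounded away from zero, divided into
$1/H$ blocks. By additivity of $\Dgrow$ and the Cauchy--Schwarz
inequality, there are $O(d\sqrt H+\kappa d)$ jumps in expectation. The
total KL error is $O(d\tau^2/(H^2\kappa))$, and there are $1/\tau$ frozen
updates. The choices $\kappa=\sqrt H\asymp d^{-1/7}$ and
$\tau\asymp d^{-6/7}$ balance these terms. The sum of square roots that
arises here parallels the partition complexity in the
paper~\cite{Wai26a}.

\section{Worst-case complexity of discrete diffusion}

\subsection{A sublinear guarantee for every target}
\label{SecSchedule}

Fix $\varepsilon\in(0,1/2]$, and set $L\defn\log(qd/\varepsilon)$,
$T\defn\lceil\log(8d/\varepsilon)\rceil$ and
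$\tend\defn\varepsilon/(8d)$. Let $\tsw$ be the power of two in
$(d^{-1/7}/2,\,d^{-1/7}]$. We divide $[\tsw,T]$ into \emph{phases}: the
dyadic intervals $[\ell,2\ell]$ for $\ell=\tsw,2\tsw,\ldots,1/2$, and the
unit intervals between $1$ and $T$, for which $\ell=1$. A phase of scale
$\ell$ is divided into blocks with parameters
\begin{align}
\label{EqnSchedule}
\kappa\defn\frac{\tsw}{16\ell},\qquad H\defn\kappa^2\ell,\qquad
\tau\defn\lambda\ell.
\end{align}
Here $\lambda$ is the largest power of two not exceeding
$c_0\varepsilon\,\tsw^{5/2}/(q^{5/2}L\sqrt d)$, for a small universal
constant $c_0$.

The sampler starts from the uniform distribution at time $T$, and runs
these blocks down to time $\tsw$. It then reaches time $\tend$ by
truncated uniformization (Lemma~\ref{LemTerminal}). If it exhausts the
query budget stated below, it stops and returns an arbitrary sequence.

\graybox{\begin{theorem}[Sublinear sampling by uniform diffusion]
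\label{ThmMain}
There are universal constants $c,C>0$ such that the following holds for
every distribution $\mu$ on $[q]^d$. If the oracle is $\delta$-accurate
on $[\tend,T+1]$ with $\delta\leq c\,(\varepsilon/(qd))^8$, then the
sampler makes at most
\begin{align}
\label{EqnMain}
C\,\frac{q^{5/2}\,d^{6/7}}{\varepsilon}\,
\log^2\Big(\frac{qd}{\varepsilon}\Big)
\end{align}
queries, and the law $\widehat\mu$ of its output satisfies
$\TV(\mu,\widehat\mu)\leq\varepsilon$.
\end{theorem}}

\noindent The proof is in Section~\ref{SecProofMain}. The schedule
depends only on $(d,q,\varepsilon)$, and the work between consecutive
queries is polynomial in $d$ and $q$.

\paragraph{Large alphabets:} The bound is useful when $q$ is small
relative to $d$. For a large vocabulary, one can encode each symbol by
$\lceil\log_2q\rceil$ bits and train the uniform diffusion on the bits.
Theorem~\ref{ThmMain} then gives
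$\widetilde O((d\log q)^{6/7}/\varepsilon)$ passes for that model.

\subsection{Separation from masked diffusion}

A query to a masked diffusion model consists of a set $S$ and values
$x_S$. It returns the law of $Z_i$ given $Z_S=x_S$, for all $i\notin S$.

\graybox{\begin{proposition}
\label{PropMasked}
Consider any randomized adaptive algorithm that makes at most $N$ exact
masked queries, and that samples every fully supported distribution on
$\{0,1\}^d$ to total variation error $1/4$. Then $N\gtrsim d/\log d$ for
all sufficiently large $d$.
\end{proposition}}

\noindent Appendix~\ref{AppMasked} gives the proof. The algorithm is
unrestricted, so that it may use remasking, confidence-based orders and
unlimited computation. For binary sequences and error $1/4$, the
worst-case number of passes is thus $O(d^{6/7}\log^2d)$ for uniform
diffusion with approximate scores, and $\Omega(d/\log d)$ for masked
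diffusion with exact ones.

\subsection{What remains open}
\label{SecOpen}

The lower bound of Chen and Wang~\cite{CW26} for approximate scores has
exponent $1/2$, and we do not close the gap between $1/2$ and $6/7$. We
have not optimized the dependence on $q$ or the required score accuracy.
We also do not know whether a sublinear bound holds with logarithmic
dependence on $1/\varepsilon$.

\section{Proofs}

We use the function $\varphi(x,y)\defn x\log(x/y)-x+y$. It is homogeneous
of degree one, and Appendix~\ref{AppElementary} verifies that for
$x,y>0$,
\begin{subequations}
\begin{gather}
\label{EqnHellinger}
(\sqrt x-\sqrt y)^2\leq\varphi(x,y)
\leq4\max\{1,\log(x/y)\}\,(\sqrt x-\sqrt y)^2,\\
\label{EqnPsi}
\varphi(\psi(x),\psi(y))\leq\varphi(x,y)/\kappa.
\end{gather}
\end{subequations}
We also use the Girsanov formula for jump processes on a finite set. If
two processes have the same initial law, and rates $Q_w$ and $Q'_w$ that
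are positive on the same pairs, then the KL divergence between their path
laws is
\begin{align}
\label{EqnGirsanov}
\int\E\sum_{y'}\varphi\big(Q_w(Y_w,y'),Q'_w(Y_w,y')\big)\,dw,
\end{align}
where the expectation is under the first process.

\subsection{Proof of Theorem~\ref{ThmBlock}}
\label{SecProofBlock}

All times $t_0-h$ and $t_0$ are at least $\ell/2$. Hence the entries of
$K_{t_0-h}$ and $K_{t_0}$ lie in $[1/\Lambda,1]$, and the true and
estimated scores lie in $[1/\Lambda,\Lambda]$. For $a\neq u_i$, we have
$k_h(a)=(1-e^{-h})/q\leq h/q$. Define the bridge matrix
\begin{align*}
B_h(z,a)\defn\frac{K_{t_0-h}(z,a)\,k_h(a)}{K_{t_0}(z,u_i)}.
\end{align*}
It gives the law of $X_{t_0-h,i}$ given $Z_i=z$ and $U_i=u_i$. Thus
$\rho_h$ is obtained by applying $B_h$ to the posterior law of $Z$ given
$U=u$. Moreover, $b_h=\nu B_h$ for the probability vector
$\nu(z)\propto\widehat\pi(z)K_{t_0}(z,u_i)$, which does not depend on
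$h$. The semigroup property gives $B_{h'}A_{h',h}=B_h$, and hence
\begin{align}
\label{EqnConsistent}
\rho_{h'}A_{h',h}=\rho_h,\qquad b_{h'}A_{h',h}=b_h.
\end{align}

Call a probability vector $p$ on $[q]$ \emph{regular} at gap $h$ if
\begin{align}
\label{EqnRegular}
\Lambda^{-1}\leq p(a)/k_h(a)\leq\Lambda\quad\mbox{for all $a$,}
\qquad\mbox{and}\qquad p(u_i)\geq0.9.
\end{align}
The rows of $B_h$ are regular, because
$\sum_{a\neq u_i}B_h(z,a)\leq h\Lambda/q\leq0.09$. Regular vectors form a
convex set that is preserved by $\Pi$. In particular, $b_h$ and the rows
of $B_hN^h_vR_{v'}$ are regular.

\subsubsection{The ideal block is exact}

\graybox{\begin{lemma}[Exact frozen update]
\label{LemStochastic}
For $h\in[H/2,3H-\tau]$, the matrix $M_h$ is stochastic, and
$\rho_hM_h=\rho_{h+\tau}N^{h+\tau}_\sigma R_\tau$.
\end{lemma}}

\begin{proof}
Write $A=A_{h+\tau,h}$. The identity follows from
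$\rho_h=\rho_{h+\tau}A$, and the rows of $M_h$ sum to one because
$A\one=\one$. To prove non-negativity, note that
\begin{align*}
A^{-1}(a,a')=\frac{K_{-\tau}(a,a')\,k_{h+\tau}(a')}{k_h(a)},
\qquad
e^\sigma M_h=A^{-1}R_\tau+(e^\sigma-1)\one p,
\end{align*}
where $p\defn b_{h+\tau}R_\tau$ is regular. The matrix $K_{-\tau}$ has
positive diagonal, and off-diagonal entries $-(e^\tau-1)/q$.
Multiplication by $R_\tau$ leaves the column $u_i$ of $A^{-1}$ unchanged.
It also leaves the row $u_i$ unchanged, since this row is constant on the
other symbols. The entry $(u_i,u_i)$ is therefore positive, and three
cases remain.

For $a\neq u_i$, we have
$A^{-1}(a,u_i)\geq-(e^\tau-1)/(1-e^{-h})\geq-2.1\,\tau/H$, whereas
$\sigma p(u_i)\geq2.7\,\tau/H$.

For $a'\neq u_i$, we have $A^{-1}(u_i,a')\geq-2\tau k_{h+\tau}(a')/q$,
whereas
$\sigma p(a')\geq\sigma k_{h+\tau}(a')/\Lambda\geq100\,\tau k_{h+\tau}(a')/q$.

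Finally, the submatrix of $A^{-1}R_\tau$ indexed by the symbols other than
$u_i$ is a positive multiple of
\begin{align*}
\Big(e^\tau I-(e^\tau-1)\frac{q-1}{q}\,\Pi\Big)
\Big(e^{-\tau}I+(1-e^{-\tau})\Pi\Big)=I+\frac{e^\tau-1}{q}\,\Pi,
\end{align*}
which is non-negative.
\end{proof}

For $v\in[0,\sigma]$ and $v'\in[0,\tau]$, define
$\rho_h^{v,v'}\defn\rho_hN^h_vR_{v'}$. The ideal repair at gap $h$ follows
a path $\rt$ in this family. In stage I, it follows
$\rho_h^{\sigma,v'}$ as $v'$ decreases from $\tau$ to $0$. In stage II, it
follows $\rho_h^{v,0}$ as $v$ decreases from $\sigma$ to $0$. Its rates are
given by equation~\eqref{EqnRates}, with $\widehat r$ replaced by
$\widetilde r\defn\rt(y')/\rt(y)$.

We check that these rates produce the stated marginals. Stage I is the
usual time reversal of the semigroup $R$. For stage II, drop the index
$h$, and set $x\defn\widetilde r\,b(a)/b(a')$. Since
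$x\psi(1/x)-\psi(x)=1-x$, the net flow into $y$ from $y'$ is
\begin{align*}
\rt(y')b(a)\psi(1/x)-\rt(y)b(a')\psi(x)=\rt(y)b(a')-\rt(y')b(a).
\end{align*}
The sum of the right-hand side over $y'\sim y$ is
$-\partial_v\rho^{v,0}(y)$, as required.

After step (2) of the block, $U\sim P_{t_0}$ is independent of $\xi$, and
$Y$ has conditional law $\rho_{h_0}$. By Lemma~\ref{LemStochastic} and
induction, the ideal state has conditional law $\rho_{h_j}$ after iteration
$j$. Its final unconditional law, given $\xi$, is $P_{t-\xi\tau}$, and
step (4) maps this law to $P_t$.

\subsubsection{Proof of the error bound~\eqref{EqnBlockKL}}

Fix $u$ and $(v,v')$. Write $\rt_h=\rho_h^{v,v'}$ and
$f_h\defn\rt_h/\rho_h$, and consider the curve
$F(h)\defn\KL(\rt_h\,\|\,\rho_h)$. For $y\sim y'$, define the symmetric
weight
\begin{align*}
W_h(y,y')\defn\omega(y)k_h(a')+\omega(y')k_h(a),\qquad\mbox{where}\quad
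\omega(y)\defn\frac{\rho_h(y)}{k_h(a)},\quad
\omega(y')\defn\frac{\rho_h(y')}{k_h(a')}.
\end{align*}
Note that $\omega(y')/\omega(y)=s_{t_0-h}(y,y')\in[1/\Lambda,\Lambda]$. All
sums over $y\sim y'$ below range over ordered pairs.

\graybox{\begin{lemma}[The second monotone curve]
\label{LemCurve}
Let $\eta\defn250\,d\Lambda^3\tau^2/H\leq1$. For $h\in[H/2,3H]$, we have
$\E_{\rho_h}[f_h^2]\leq e^\eta$ and $0\leq F(h)\leq\eta$. Moreover,
\begin{align}
\label{EqnDissipation}
F'(h)\geq\frac{1}{2q}\sum_{y\sim y'}W_h(y,y')
\Big(\sqrt{f_h(y)}-\sqrt{f_h(y')}\Big)^2.
\end{align}
\end{lemma}}

\begin{proof}
Let $\widetilde B\defn B_hN^h_vR_{v'}$. Each row of $\widetilde B$ is a
mixture of the corresponding row of $B_h$, with weight
$e^{-v-v'}\geq1-2\sigma$, and another regular vector. Hence
$|\widetilde B(z,a)-B_h(z,a)|\leq2\sigma\Lambda k_h(a)$ for $a\neq u_i$,
and the difference at $u_i$ is at most $2\sigma\Lambda h$. By regularity,
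\begin{align*}
\chi^2\big(\widetilde B(z,\cdot)\,\|\,B_h(z,\cdot)\big)
\leq4\sigma^2\Lambda^3h+5\sigma^2\Lambda^2h^2
\leq9\sigma^2\Lambda^3h\leq\eta/d.
\end{align*}
The laws $\rt_h$ and $\rho_h$ are mixtures of products of these rows, with
the same mixing weights. Tensorization and joint convexity give
$\E_{\rho_h}[f_h^2]\leq e^\eta$, and hence
$F(h)\leq\log\E_{\rho_h}[f_h^2]\leq\eta$.

Next, equation~\eqref{EqnConsistent} implies that
$N^{h'}_vA_{h',h}=A_{h',h}N^h_v$. The matrix $A_{h',h}$ also commutes with
every permutation that fixes $u_i$, and hence with their average $\Pi$. It
follows that $\rt_{h'}A_{h',h}=\rt_h$. Thus, as $h$ decreases, both $\rt_h$
and $\rho_h$ evolve under the \emph{same} Markov process, whose rate from
$y$ to $y'$ is $k_h(a')/(qk_h(a))$. Differentiating the KL divergence along
this process gives
\begin{align*}
F'(h)=\frac1q\sum_{y\sim y'}\omega(y)k_h(a')\,
\varphi\big(f_h(y),f_h(y')\big).
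\end{align*}
Applying the lower bound~\eqref{EqnHellinger} and symmetrizing yields the
claim.
\end{proof}

We now bound the integrand in the Girsanov formula~\eqref{EqnGirsanov},
dropping the index $h$. By homogeneity and inequality~\eqref{EqnPsi}, it is
at most
\begin{align*}
\sum_{y\sim y'}\beta(y,y')\,\rt(y)\,\varphi(\widetilde r,\widehat r),
\qquad\mbox{where}\quad
\beta\defn\begin{cases}
\mathbb{I}\{a,a'\neq u_i\}/(q-1)&\mbox{in stage I,}\\
b(a)/\kappa&\mbox{in stage II.}
\end{cases}
\end{align*}
The ratio $\widetilde r$ is an average of the ratios
$\widetilde B(z,a')/\widetilde B(z,a)$. Regularity therefore gives
$\widetilde r/\widehat r\leq\Lambda^3$. Writing $r\defn\rho(y')/\rho(y)$,
the upper bound~\eqref{EqnHellinger} yields
\begin{align}
\label{EqnSplit}
\rt(y)\,\varphi(\widetilde r,\widehat r)\lesssim\log\Lambda\,
\Big\{\rho(y')\Big(\sqrt{f(y')}-\sqrt{f(y)}\Big)^2
+\rt(y)\,|r-\widehat r|\Big\}.
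\end{align}

\paragraph{The first term:} In stage I, we have $k(a)=k(a')$, so that
$\beta\rho(y')\leq2W(y,y')/q$. In stage II, at least one of $a,a'$ differs
from $u_i$, so that $k(a)k(a')\leq(h/q)\max\{k(a),k(a')\}$. Consequently,
\begin{align*}
b(a)\rho(y')\leq\Lambda\,k(a)k(a')\,\omega(y')
\leq\Lambda^2\,\frac hq\,\max\{k(a),k(a')\}\min\{\omega(y),\omega(y')\}
\leq\Lambda^2\,\frac hq\,W(y,y').
\end{align*}
By inequality~\eqref{EqnDissipation}, the first term contributes
$O(\log\Lambda)\,F'(h)$ in stage I, and
$O(\Lambda^2H\log\Lambda/\kappa)\,F'(h)$ in stage II.

This is where the random shift is used. The gap $h_j$ is uniform on
$[H+(j-1)\tau,\,H+j\tau]$ and independent of $U$. For each fixed
$(u,v,v')$, we therefore have
\begin{align*}
\E_\xi\sum_{j=1}^{n+1}F'(h_j)=\frac{F(2H+\tau)-F(H)}{\tau}
\leq\frac\eta\tau.
\end{align*}
The two stages have durations $\tau$ and $\sigma=3\tau/H$. After
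integrating over them, the first term contributes
$O(\eta\Lambda^2\log\Lambda/\kappa)$ over the whole block.

\paragraph{The second term:} Since the entries of $\gamma$ and
$\widehat\gamma$ are at least $1/\Lambda$, we have
\begin{align}
\label{EqnScoreErr}
\sum_{y':\,y'\sim y}|s(y,y')-\widehat s(y,y')|\leq2\Lambda^2\err(y).
\end{align}
Moreover, $\beta|r-\widehat r|\leq(\Lambda/\kappa)|s-\widehat s|$ in both
stages. The Cauchy--Schwarz inequality, Lemma~\ref{LemCurve} and the bound
$\err\leq2d$ give $\E_{\rt}[\err]\leq(2ed\,\E_\rho[\err])^{1/2}$. The
average of $\rho_h$ over the anchor is $P_{t_0-h}$, so that the average of
this bound is $O(\sqrt{d\delta})$. The total duration of all repairs is
$(n+1)(\tau+\sigma)=O(1)$. Thus, the second term contributes
$O(\Lambda^3\log\Lambda\sqrt{d\delta}/\kappa)$.

All other random choices have the same conditional laws in the two blocks.
Adding the two contributions proves the bound~\eqref{EqnBlockKL}.

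\subsubsection{Proof of the jump bound~\eqref{EqnBlockJumps}}

Fix a gap $h=h_j$. Let $b_i^\circ$ be the true $i$th marginal of
$\rho=\rho_h$, and let $\rho_{-i}$ be the law of the other coordinates. The
next lemma converts denoising growth into a bound on the probability flux.

\graybox{\begin{lemma}[Flux is controlled by denoising growth]
\label{LemFlux}
Averaging over the anchor, we have
\begin{align*}
\E_U\sum_{i=1}^d\|\rho-\rho_{-i}\otimes b_i^\circ\|_1
\leq12\,h\sqrt{dq\,\Dgrow(t_0-h,t_0)}.
\end{align*}
\end{lemma}}

\begin{proof}
Let $(Y,U)=(X_{t_0-h},X_{t_0})$. The $i$th term equals
$\E\|c_i-b_i^\circ\|_1$, where $c_i$ is the law of $Y_i$ given
$(Y_{-i},U)$. Write $\pi'=\pi_{t_0-h,i}(Y)$ and $\pi=\pi_{t_0,i}(U)$, and
set
\begin{align*}
p'=\pi'K_{t_0-h},\qquad p=\pi K_{t_0-h},\qquad
g'=\pi'K_{t_0},\qquad g=\pi K_{t_0}.
\end{align*}
On the event $U_i=w$, Bayes' rule gives $c_i(a)=p'(a)K_h(a,w)/g'(w)$ and
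$b_i^\circ(a)=p(a)K_h(a,w)/g(w)$. Also,
$\|c_i-b_i^\circ\|_1\leq2\sum_{a\neq w}|c_i(a)-b_i^\circ(a)|$. Given
$(Y_{-i},U_{-i})$, the symbol $U_i$ has law $g'$. Hence the conditional
expectation of $\|c_i-b_i^\circ\|_1$ is at most
\begin{align*}
\frac{2h}{q}\sum_{w,a}\Big|p'(a)-p(a)\frac{g'(w)}{g(w)}\Big|
\leq2h\sum_a|p'(a)-p(a)|+\frac{2h}{q}\sum_w\Big|\frac{g'(w)}{g(w)}-1\Big|.
\end{align*}
Define $V_{i,a}\defn(\pi'K_\theta)(a)/(\pi K_\theta)(a)$. Mixing two vectors
with the same multiple of the uniform law moves each of their coordinate
ratios toward one. Since $t_0-h\geq\theta$, both $|p'(a)/p(a)-1|$ and
$|g'(a)/g(a)-1|$ are at most $|V_{i,a}-1|$. The preceding display is
therefore at most $4h\sum_a|V_{i,a}-1|$.

The martingale property~\eqref{EqnMartingale} gives $\E V_{i,a}=1$. Using
the inequality $(1-x)_+^2\leq2(x-1-\log x)$, we find that
\begin{align*}
\E|V_{i,a}-1|=2\,\E(1-V_{i,a})_+\leq2\sqrt{2\,\E[-\log V_{i,a}]}.
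\end{align*}
By definition, $\sum_{i,a}\E[-\log V_{i,a}]=\Dgrow(t_0-h,t_0)$. Summing over
$(i,a)$ and applying the Cauchy--Schwarz inequality completes the proof.
\end{proof}

We next account for the estimated marginals $b_i$. They are obtained by
normalizing the vector $(\widehat\gamma_{t_0,i}K_{-h})(a)\,k_h(a)$, whose
exact counterpart has total mass at least $1/\Lambda$. Thus
$\E_U\sum_i\|b_i-b_i^\circ\|_1\leq3\Lambda\delta$. Define
$m_i\defn(1-b_i^\circ(u_i))+(1-b_i(u_i))$. Since
$\Prob(Y_i\neq U_i)\leq h$, we have
\begin{align}
\label{EqnMi}
\E_U\sum_im_i\leq2dh+3\Lambda\delta.
\end{align}
Throughout the ideal repair, $\rt(y_i\neq u_i)\leq m_i$. It follows that the
expected jump rate in stage I is at most $\sum_im_i$.

In stage II, the expected jump rate is at most
\begin{align*}
\sum_{y\sim y'}\big(\rt(y')b_i(a)-\rt(y)b_i(a')\big)_+
+\kappa\sum_{y\sim y'}\rt(y)b_i(a').
\end{align*}
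The second term is at most $2\kappa\sum_im_i$. For the first, any two
probability vectors satisfy
$\frac12\sum_{a,a'}|c(a')b(a)-c(a)b(a')|\leq\|c-b\|_1$. Applying this to the
conditional law of coordinate $i$ under $\rt$ bounds the first term by
\begin{align*}
\sum_i\|\rt-\rt_{-i}\otimes b_i\|_1
\stackrel{(i)}{\leq}\sum_i\|\rho-\rho_{-i}\otimes b_i\|_1
\leq\sum_i\|\rho-\rho_{-i}\otimes b_i^\circ\|_1+\sum_i\|b_i-b_i^\circ\|_1.
\end{align*}
Step (i) is the data processing inequality, since $\rt=\rho N_v$ and the
$i$th matrix $N_v$ fixes $b_i$.

Now apply Lemma~\ref{LemFlux} and the bound~\eqref{EqnMi}. The total duration
is at most $2H$ for stage I and at most $6$ for stage II. Since $h\leq3H$, the
expected number of jumps is at most a constant multiple of
\begin{align*}
H(dH+\Lambda\delta)+H\sqrt{dq\,\Dgrow(t-H,t+2H)}+\kappa dH+\Lambda\delta.
\end{align*}
The condition $H\leq\kappa$ yields the bound~\eqref{EqnBlockJumps}. \qed

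\subsection{Proof of Theorem~\ref{ThmMain}}
\label{SecProofMain}

The last part of the path contains few jumps, and it can be simulated
directly.

\graybox{\begin{lemma}[Terminal stage]
\label{LemTerminal}
Under the assumptions of Theorem~\ref{ThmMain}, there is a procedure that
maps an input with law $P_{\tsw}$ to within total variation $\varepsilon/4$
of $P_{\tend}$. Its number of queries is independent of the input, and has
mean $O(d\,\tsw+L^2)$.
\end{lemma}}

\noindent The proof is in Appendix~\ref{AppTerminal}.

Take $\theta=\tsw/2$. There are $O(L)$ phases, each with $\kappa^{-2}$ blocks,
and $\log\Lambda\lesssim L$ throughout. The ratios $\ell/H$ and $H/\tau$ are
powers of two. We have $H\leq\min\{\kappa,\ell/256\}$. The other two
conditions~\eqref{EqnConditions} read $\lambda\leq\kappa^2/4$ and
$6750\,q^3d\lambda^2\leq\tsw^2/256$, and both hold for small $c_0$. Consider
the ideal run, which starts from $P_T$ and uses ideal blocks. By
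Theorem~\ref{ThmBlock}, every block receives an input with the correct law.

\paragraph{Bounding the error:} Substitute the
schedule~\eqref{EqnSchedule} into the bound~\eqref{EqnBlockKL}. Since
$\kappa\ell=\tsw/16$ and $\ell\leq1$, one phase contributes at most a constant
multiple of
\begin{align*}
L\Big\{\frac{q^5d\lambda^2}{\kappa^5\ell^4}
+\frac{q^3\sqrt{d\delta}}{\kappa^3\ell^3}\Big\}
\lesssim L\Big\{\frac{q^5d\lambda^2}{\tsw^5}
+\frac{q^3\sqrt{d\delta}}{\tsw^3}\Big\}
\lesssim\frac{c_0^2\varepsilon^2}{L}+Lq^3d\sqrt\delta.
\end{align*}
For small $c_0$ and $c$, the sum over phases is at most $\varepsilon^2/32$. By
the chain rule and Pinsker's inequality, the ideal and actual trajectories
started from $P_T$ are within total variation $\varepsilon/8$.

\paragraph{Bounding the queries:} Apart from jumps, the blocks use
$O(L/\lambda)=O(q^{5/2}d^{6/7}L^2/\varepsilon)$ queries. Within a phase, almost
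every time lies in at most three of the intervals $[t-H,t+2H]$. By additivity
and the bound~\eqref{EqnTotalGrowth}, the corresponding increments $\Dgrow$ sum
to $O(dqL)$. Inequality~\eqref{EqnBlockJumps} and the Cauchy--Schwarz inequality
then bound the expected number of ideal jumps in the phase by a constant
multiple of
\begin{align*}
\frac H\kappa\,dq\sqrt L+\kappa\ell d+\frac{\Lambda\delta}{\kappa^2}
\lesssim\tsw\,dq\sqrt L+1\lesssim q\,d^{6/7}\sqrt L.
\end{align*}
Sum over phases and add the terminal stage. By Markov's inequality, for large
$C$ the ideal run exceeds the budget~\eqref{EqnMain} with probability at most
$\varepsilon/8$.

Finally, $P_T$ is within $de^{-T}\leq\varepsilon/8$ of the uniform law, and
$\TV(P_{\tend},\mu)\leq d\,\tend=\varepsilon/8$. The errors from initialization,
the blocks, the terminal stage, the budget and early stopping sum to at most
$3\varepsilon/4$. \qed

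\appendix

\section{Elementary bounds}
\label{AppElementary}

\paragraph{Proof of inequality~\eqref{EqnHellinger}:} By homogeneity, take $y=1$
and $x=v^2$. Then
\begin{align*}
\varphi(v^2,1)=(v-1)^2+2v\,\varphi(v,1),
\end{align*}
which gives the lower bound. Taylor's theorem gives
$\varphi(v,1)\leq(v-1)^2/(2\min\{v,1\})$, so that $\varphi(v^2,1)\leq3(v-1)^2$ for
$v\leq2$. For $v\geq2$, we have
$\varphi(v^2,1)\leq v^2\log(v^2)\leq4(v-1)^2\log(v^2)$.

\paragraph{Proof of inequality~\eqref{EqnPsi}:} We have
$\varphi(x,y)=\int_y^x(x-w)/w\,dw$. The function $\psi$ is increasing and
$1$-Lipschitz, and $\psi(w)\geq\kappa w$. A change of variables therefore gives
\begin{align*}
\varphi(\psi(x),\psi(y))
=\int_y^x\frac{\psi(x)-\psi(w)}{\psi(w)}\,\psi'(w)\,dw
\leq\frac{\varphi(x,y)}{\kappa}.
\end{align*}

\paragraph{From score entropy to the oracle~\eqref{EqnAccuracy}:} Suppose that
positive estimates $\bar s$ have score-entropy loss
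$\mathcal L\defn\E\sum_{x'\sim X_t}\varphi(s_t(X_t,x'),\bar s(X_t,x'))$. For each
coordinate, give the current symbol weight one and the other symbols their
estimated scores. Normalize this vector, and project it in $\ell_1$ onto the set
$\{\pi K_t\}$, where $\pi$ ranges over probability vectors. Each operation at
most doubles the error, so that $\err_t\leq4\sum_{x'}|\bar s-s_t|$.
Inequality~\eqref{EqnHellinger} gives
$|\bar s-s_t|\leq\varphi+2\sqrt{s_t\varphi}$, and $\E\sum_{x'}s_t=d(q-1)$. Hence
$\delta\leq4\mathcal L+8\sqrt{dq\mathcal L}$.

\section{Proof of Lemma~\ref{LemTerminal}}
\label{AppTerminal}

The exact reverse chain has rates $s_t(x,x')/q$. Its total rate $S_t$ satisfies
\begin{align*}
S_t(X_t)\leq\sum_i\frac{1}{q\,\gamma_{t,i}(X_t)(X_{t,i})}
=\E\Big[\sum_i\frac{1}{qK_t(Z_i,X_{t,i})}\;\Big|\;X_t\Big].
\end{align*}
Given $Z$, the terms in the last sum are independent with mean one, and for
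$t\leq1$ they lie in $[0,2/t]$. By convexity and Jensen's inequality,
$\E e^{tS_t/2}\leq(1+(e-1)t/2)^d\leq e^{td}$. Define the cap
$\bar S_t\defn2d+(4L+8)/t$. Since $x_+\leq(2/t)e^{tx/2}$, we have
$\E(S_t-\bar S_t)_+\leq(2/t)e^{-2L-4}$.

The procedure uses the rates $\widehat s_t/q$, scaled down when necessary so that
their sum is at most $\bar S_t$. We simulate it by thinning a Poisson clock of
rate $\bar S_t$, with one query per ring. The expected number of rings is
$\int_{\tend}^{\tsw}\bar S_t\,dt\lesssim d\,\tsw+L^2$.

The $\ell_1$-distance between these rates and the exact ones is at most
$(S_t-\bar S_t)_++\frac2q\sum_{x'}|\widehat s_t-s_t|$. Couple the two chains so
that they make the same jumps for as long as possible. Using
inequality~\eqref{EqnScoreErr} with $2q/t$ in place of $\Lambda$, they separate
with probability at most
\begin{align*}
\int_{\tend}^{\tsw}\Big\{\frac2te^{-2L-4}+\frac{16q\delta}{t^2}\Big\}\,dt
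\leq4Le^{-2L-4}+\frac{128\,qd\delta}{\varepsilon}\leq\frac\varepsilon4,
\end{align*}
provided that $c$ is small. \qed

\section{Proof of Proposition~\ref{PropMasked}}
\label{AppMasked}

Draw $r$ uniformly from $\{1,\ldots,\lfloor d/2\rfloor\}$, and draw
$G\in\mathbb F_2^{d\times r}$ and $w\in\mathbb F_2^d$ uniformly. Let
$\mathcal C\defn\{Gg+w:g\in\mathbb F_2^r\}$. The target $\mu$ is the equal
mixture of the uniform laws on $\{0,1\}^d$ and on $\mathcal C$. Call an answer
\emph{null} if every returned marginal is uniform.

Fix a query $(S,x_S)$, and set $m\defn\lceil3\log_2d\rceil$. There are three
cases.
\begin{itemize}
\item Suppose that $|S|\leq r-m$. Except with probability $2d\,2^{-m}$, the rows
of $G$ indexed by $S\cup\{i\}$ are linearly independent for every $i\notin S$.
Both components are then uniform on these coordinates, and the answer is null.
\item Suppose that $|S|\geq r+m$. Except with probability $2^{-m}$, no element of
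$\mathcal C$ agrees with $x_S$. The conditional law is then uniform, and the
answer is null.
\item The remaining case has probability at most $2m/\lfloor d/2\rfloor$ over the
choice of $r$.
\end{itemize}
A fixed query thus receives a non-null answer with probability $O(\log d/d)$.

Now run the algorithm with null answers throughout, stopping after at most $N$
queries. Its queries and output are independent of $(r,G,w)$, so that the output
lies in $\mathcal C$ with probability at most $2^{-d/2}$. By the union bound, the
true run with the same internal randomness differs from this one with probability
$O(N\log d/d)$. Since $\mu(\mathcal C)\geq1/2$, the average total variation error
is at least $1/2-2^{-d/2}-O(N\log d/d)$. It can be at most $1/4$ only if
$N\gtrsim d/\log d$. \qed

\end{document}
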